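\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\sign}{sign}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\tilde\beta}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title[Turning points via a local limit theorem]
{Turning points of periodically weighted plane partitions via a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Mkrtchyan's theorem on the turning points of random plane partitions with periodic weights of arbitrary period. Instead of analyzing a correlation kernel by steepest descent, we compute the probability of a single configuration of the slices next to the vertical boundary. It factors into geometric weights and one Fourier integral, whose limit is given by dominated convergence. The correlation functions follow by summation. The same computation shows that the GUE-corners processes at different turning points are independent.
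\end{abstract}

\maketitle

\section{Introduction}

A plane partition with at most $d$ columns is an array $\pi=(\pi_{i,j})_{i\geq1,\,1\leq j\leq d}$ of non-negative integers which decreases weakly in both indices and has finitely many non-zero entries. Its diagonals $\pi(t)=(\pi_{i,j})_{j-i=t}$ are partitions, called slices, and they interlace:
$$\cdots\prec\pi(-1)\prec\pi(0)\succ\pi(1)\succ\dots\succ\pi(d)=\emptyset .$$
Here $\lambda\succ\nu$ means $\lambda_1\geq\nu_1\geq\lambda_2\geq\nu_2\geq\cdots$. Writing $|\lambda|=\sum_i\lambda_i$ and giving each slice a weight $q_t>0$, one obtains the measure
\begin{equation}
\label{eq:measure}
\PP(\pi)\propto\prod_{t<d}q_t^{|\pi(t)|},
\end{equation}
an example of the Schur process of Okounkov and Reshetikhin \cite{OR1,OR2}.

Drawn as a pile of cubes, $\pi$ becomes a tiling by lozenges of three types. A large random tiling has frozen regions, where it is deterministic, and a turning point is a point where the disordered region reaches the boundary between two different frozen regions. The process expected there is the GUE-corners process, formed by the eigenvalues of the upper left corners of a Gaussian Hermitian matrix. For homogeneous weights see \cite{OR3,JN,GP,AG}, and for a recent result on doubly periodic Aztec diamonds see \cite{BB}.

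Mkrtchyan studied weights $q_t$ of period two in \cite{M2} and of arbitrary period $k$ in \cite{M}. The turning point theorem \cite[Theorem 4.6]{M} says that the vertical boundary carries up to $k$ turning points, locates them, and gives the correlation functions near each of them. Its proof starts from the double contour integral of \cite{OR2} for the correlation kernel. It finds the turning points by following the double critical points of an action, and then deforms both contours according to the level curves of that action.

In this paper we prove the theorem without any of these steps. The idea is that the slices next to the boundary come in several colors, one for each turning point. A slice of color $j$ adds a lozenge at the $j$th turning point and only displaces the lozenges at the others. If these displacements are taken as coordinates, the probability of a configuration becomes a product of geometric weights and of one Fourier integral, up to a factor tending to $1$. The integral is handled as in the classical local central limit theorem. The only results we quote are textbook identities for Schur functions. We also obtain the joint limit at all the turning points and the law of the displacements, which are not in \cite{M}. The two theorems of \cite{M} on bulk processes are neither used nor reproved.

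The closest precedents for the method concern random words. Kuperberg \cite{Kup} derived the GUE law for the shape of a uniform random word from a local central limit theorem, and Baryshnikov \cite{Bar} obtained the GUE-corners process from the explicit law of a Gelfand--Tsetlin pattern with equal parameters. For non-uniform words the shape is known to split into blocks, one for each distinct letter probability \cite{ITW,HX}. Li \cite{Li} found independent GUE-corners processes on rail-yard graphs, by a different method and in a regime where distinct weights have exponentially large ratios.

\section{Notation and main results}

\textbf{The boundary:}
We count slices from the boundary and write $\lambda^n=\pi(d-n)=(\lambda^n_1,\dots,\lambda^n_n)$ for $0\leq n\leq d$. The entry $\lambda^n_i$ corresponds to the horizontal lozenge centered at
\begin{equation}
\label{eq:site}
(t,h)=\Big(d-n,\ \lambda^n_i-i+\frac{n+1-d}{2}\Big).
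\end{equation}
A \emph{site} is a point $(t,h)$ with $t\in\mathbb Z$ and $h+\frac{t+1}2\in\mathbb Z$. The correlation function $\rho$ assigns to a finite set of sites the probability that all of them are centers of horizontal lozenges.

\textbf{Weights:}
Fix $\alpha_0,\dots,\alpha_{k-1}>0$ with product $1$, read their indices modulo $k$, and let $\gamma$ be the product of those which are less than $1$. As in \cite{M}, we take
$$q_0=q\gamma\alpha_0,\qquad q_t=q\alpha_t\quad(t\neq0),\qquad q=e^{-r}.$$
All limits are taken as $r\to0^+$, with $d\bmod k$ fixed and $rd\to V>0$. In the scaled coordinates $(\tau,\chi)=(rt,rh)$ the vertical boundary is the half-line $\tau=V$, $\chi>-V/2$. We put $\eps=\sqrt r$, assume $r$ to be small, and let $C,c$ denote positive constants independent of $r$.

\begin{definition}
Let $\beta_0=1$ and $\beta_i=\alpha_{d-1}\cdots\alpha_{d-i}$. This sequence is $k$-periodic. Let $\tb_1<\dots<\tb_l$ be its values and $m_1,\dots,m_l$ their multiplicities in a period. The slice $\lambda^n$ has \emph{color} $\col(n)=j$ if $\beta_{n-1}=\tb_j$. The number of slices of color $j$ among $\lambda^1,\dots,\lambda^n$ is denoted by $N_{n,j}$.
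\end{definition}

By periodicity, a ratio of two $\beta$'s is a product of $\alpha$'s with distinct indices, so it is at least $\gamma$. Thus $\gamma\tb_l\leq\tb_1$, and for $\Re v>0$ we may define
\begin{equation}
\label{eq:mu}
\mu_j(v)=-\frac1k\sum_{i=1}^lm_i\ln\Big(1-\frac{\gamma\tb_i}{\tb_je^{v}}\Big),\qquad
\chi_j(v)=\mu_j(v)-\frac v2 .
\end{equation}
We omit the argument when $v=V$. Then $\mu_1>\dots>\mu_l>0$, and we set
$$\sigma_j^2=-\mu_j'(V)=\frac1k\sum_{i=1}^l\frac{m_i\gamma\tb_i}{\tb_je^V-\gamma\tb_i}>0 .$$
In the notation of \cite{M} this number is $-z_j^2S''_{V,\chi_j}(z_j)$.

\textbf{Main results:}
Theorem \ref{thm:local} is a local limit theorem for the slices next to the boundary. From it we deduce Theorem \ref{thm:corr}: near $(V,\chi_j)$ the rescaled correlation functions converge to determinants of the kernel
\begin{equation}
\label{eq:kernel}
K_\sigma(n_1,h_1;n_2,h_2)=\frac1{(2\pi\ii)^2}\iint
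e^{\frac{\sigma^2}2(\omega^2-\xi^2)}\,\frac{\omega^{n_2}}{\xi^{n_1}}\,
\frac{e^{h_2\omega}}{e^{h_1\xi}}\,\frac{d\xi\,d\omega}{\xi-\omega},
\end{equation}
with $\sigma=\sigma_j$ and with $n=N_{\hat t,j}$ for a site at distance $\hat t$ from the boundary. Here $\xi$ runs clockwise over the unit circle, and $\omega$ runs upward over the line $\Re\omega=2$ if $h_1>h_2$ and over $\Re\omega=-2$ otherwise. Theorem \ref{thm:frozen} shows that the turning points are exactly $(V,\chi_1),\dots,(V,\chi_l)$. Theorems \ref{thm:corr} and \ref{thm:frozen} together are \cite[Theorem 4.6]{M}. Remarks \ref{rem:center} and \ref{rem:ties} discuss two conventions which that statement leaves implicit.

\section{The law of the last slices and its asymptotics}

\subsection{The exact law}
Put
$$a_n=\frac{q^{d-n+1}}{\beta_{n-1}}\quad(1\leq n\leq d),\qquad
b_i=\gamma\beta_{d+i}\,q^i\quad(i\geq0),\qquad
H(w)=\prod_{i\geq0}\frac1{1-b_iw}.$$
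Since $b_i\leq\tb_1q^i$, the product converges in the disc $|w|<1/\tb_1$, which contains every $a_n$. We use the following facts from \cite[Sections I.3--I.5]{Mac}. The Schur function $s_\lambda(b)$ is the sum of $\prod_ib_i^{|\nu^i|-|\nu^{i+1}|}$ over the eventually empty chains $\lambda=\nu^0\succ\nu^1\succ\cdots$. In $n$ variables, $s_\lambda(w)=\det[w_p^{\lambda_i+n-i}]/\prod_{p<p'}(w_p-w_{p'})$. In the disc above we have the Pieri and Cauchy identities
\begin{align}
\label{eq:pieri}
\sum_{\lambda\succ\nu}w^{|\lambda|-|\nu|}s_\lambda(b)&=H(w)s_\nu(b),\\
\label{eq:cauchy}
\sum_{\lambda_1\geq\dots\geq\lambda_n\geq0}s_\lambda(b)\det\big[w_p^{\lambda_i+n-i}\big]_{i,p=1}^n&=\prod_{p<p'}(w_p-w_{p'})\prod_{p=1}^nH(w_p).
\end{align}

We have $a_n/a_{n+1}=q_{d-n}$, $a_db_0=q_0$ and $b_i/b_{i-1}=q_{-i}$. Hence the weight in \eqref{eq:measure} is
$$\prod_{n=1}^da_n^{|\lambda^n|-|\lambda^{n-1}|}\prod_{i\geq0}b_i^{|\pi(-i)|-|\pi(-i-1)|}.$$
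Summing over the slices with $t<0$ turns the second product into $s_{\lambda^d}(b)$. We then sum over $\lambda^d,\lambda^{d-1},\dots$ using \eqref{eq:pieri}. The total weight is $\prod_nH(a_n)<\infty$, and for $N\leq d$ and partitions $\emptyset\prec\lambda^1\prec\dots\prec\lambda^N$ we get
\begin{equation}
\label{eq:law}
\PP(\lambda^1,\dots,\lambda^N)=s_{\lambda^N}(b)\prod_{n=1}^N\frac{a_n^{|\lambda^n|-|\lambda^{n-1}|}}{H(a_n)} .
\end{equation}

\subsection{A Gaussian estimate}
Let $u_j=q^d/\tb_j$, so that $a_n=u_{\col(n)}e^{(n-1)r}$, and let
$$M_j=\frac{\mu_j(rd)}r,\qquad
\varphi_j(\xi)=e^{-\eps M_j\xi}\,\frac{H(u_je^{\eps\xi})}{H(u_j)} .$$
This is the moment generating function of a centered and rescaled sum of independent geometric random variables.

\begin{lemma}
\label{lem:gauss}
We have $\varphi_j(\xi)\to e^{\sigma_j^2\xi^2/2}$ locally uniformly in $\mathbb C$. Moreover, $|\varphi_j(x+\ii\theta)|\leq Ce^{-c\theta^2}$ for real $|x|\leq1$ and $|\theta|\leq\pi/\eps$.
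\end{lemma}

\begin{proof}
For $|\zeta|\leq V/2$ let $p_i=b_iu_je^\zeta=\gamma\beta_{d+i}\tb_j^{-1}e^{\zeta-rd}e^{-ri}$, so that $|p_i|\leq e^{-V/4}e^{-ri}$. Split the sum below according to $i\bmod k$. Each part is a Riemann sum of mesh $kr$ for an integral $\frac1k\int_0^\infty\frac{pe^{-s}}{1-pe^{-s}}\,ds=-\frac1k\ln(1-p)$, whose integrand has bounded variation. Hence, uniformly in $\zeta$,
\begin{equation}
\label{eq:riemann}
r\frac d{d\zeta}\ln H(u_je^\zeta)=r\sum_{i\geq0}\frac{p_i}{1-p_i}=\mu_j(rd-\zeta)+O(r).
\end{equation}
Therefore $(\ln\varphi_j)'(\xi)=\eps^{-1}\big(\mu_j(rd-\eps\xi)-\mu_j(rd)\big)+O(\eps)\to\sigma_j^2\xi$. As $\varphi_j(0)=1$, the first claim follows. For the second take $\zeta=\eps x$. Then
$$\Big|\frac{\varphi_j(x)}{\varphi_j(x+\ii\theta)}\Big|^2=\prod_{i\geq0}\Big(1+\frac{4p_i}{(1-p_i)^2}\sin^2\frac{\eps\theta}2\Big).$$
All factors are at least $1$. For $i\leq1/r$ we have $p_i\geq c$, so these factors are at least $e^{cr\theta^2}$. Finally, $\varphi_j(x)\leq C$ by the first claim.
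\end{proof}

\subsection{Free entries and gaps}
Fix $N$ and write $N_j=N_{N,j}$. Let $\Lambda=(\lambda^n_i)_{1\leq i\leq n\leq N}$ be an array of integers with rows $\lambda^1,\dots,\lambda^N$. We call it a \emph{pattern} if it is non-negative and its rows interlace. Otherwise $\PP(\Lambda)=0$.

In row $n$, give color $1$ to the first $N_{n,1}$ entries, color $2$ to the next $N_{n,2}$ entries, and so on. Rescale an entry of color $j$ by
$$y^n_i=\eps(\lambda^n_i-M_j),$$
and put $\|y\|=\max_{n,i}|y^n_i|$. An entry of row $n$ is \emph{free} if its color is $\col(n)$. The rescaled free entries of color $j$ form a triangle $Y_j$ with rows of lengths $1,\dots,N_j$. The number of free entries is $D=\sum_jN_j(N_j+1)/2$.

If $j\neq\col(n)$, then rows $n$ and $n-1$ have equally many entries of color $j$, and we \emph{tie} the former to the latter in order. To such a tied entry $e=(n,i)$ we attach a \emph{gap} $g_e$ and a number $\kappa_e<1$:
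$$
(g_e,\kappa_e)=
\begin{cases}
\big(\lambda^n_i-\lambda^{n-1}_i,\ \tb_j/\tb_{\col(n)}\big),&j<\col(n),\\[2pt]
\big(\lambda^{n-1}_{i-1}-\lambda^n_i,\ \tb_{\col(n)}/\tb_j\big),&j>\col(n).
\end{cases}
$$
The free entries and the gaps are coordinates on the set of integer arrays, since the rows can be recovered from them one at a time. The gaps of a pattern are non-negative. Put $|g|=\sum_e|g_e|$.

Following the ties from any entry we reach a free entry, its \emph{root}, which differs from it by at most $|g|$. The roots of the entries of color $j$ in row $n$ make up row $N_{n,j}$ of $Y_j$. In a pattern, an entry of row $n-1$ of color $\col(n)$ lies between two entries of row $n$ of the same color. Every other entry of row $n-1$ has an entry of row $n$ tied to it. So patterns satisfy
\begin{equation}
\label{eq:norm}
\|y\|\leq\max_i|y^N_i|+\eps|g| .
\end{equation}

Let $S_{n,j}$ be the sum of the entries of color $j$ in row $n$. The point of these coordinates is the telescoping identity
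\begin{equation}
\label{eq:telescope}
\prod_{n}u_{\col(n)}^{|\lambda^n|-|\lambda^{n-1}|}\prod_ju_j^{-S_{N,j}}
=\prod_{n,j}\Big(\frac{u_{\col(n)}}{u_j}\Big)^{S_{n,j}-S_{n-1,j}}=\prod_e\kappa_e^{g_e}.
\end{equation}
Also, row $n$ has one tied entry of color $j\neq\col(n)$ for each earlier row of color $j$. Hence
\begin{equation}
\label{eq:count}
\prod_e(1-\kappa_e)=\prod_{j<j'}\big(1-\tb_j/\tb_{j'}\big)^{N_jN_{j'}} .
\end{equation}

\subsection{The probability of one pattern}
For $\sigma>0$ and $p\in\mathbb Z$ let
\begin{equation}
\label{eq:psi}
\psi_p(y)=\frac1{2\pi\ii}\int_{2-\ii\infty}^{2+\ii\infty}w^pe^{\sigma^2w^2/2-yw}\,dw .
\end{equation}
Thus $\psi_0$ is the centered normal density of variance $\sigma^2$, and $\psi_{p-1}(x)=\int_x^\infty\psi_p$. For $p\geq0$ any vertical line may be used. For a real triangle $Y=(Y^n_i)$ with $L$ rows let
$$f_\sigma(Y)=\mathbf 1\{Y^n_i>Y^{n-1}_i\geq Y^n_{i+1}\text{ for all }i<n\leq L\}\,\det\big[\psi_{L-p}(Y^L_i)\big]_{i,p=1}^L ,$$
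with $f_\sigma=1$ if $L=0$. The determinant equals $\prod_{i<i'}\sigma^{-2}(Y^L_i-Y^L_{i'})\prod_i\psi_0(Y^L_i)$, so $f_\sigma$ is the density of the GUE-corners process of variance $\sigma^2$ \cite{Bar}. We use this last fact only to name the limit.

Let $\Lambda$ be a pattern. By \eqref{eq:law} and \eqref{eq:telescope},
\begin{equation}
\label{eq:factor}
\PP(\Lambda)=R\cdot I\cdot\prod_e\kappa_e^{g_e},\qquad
I=s_{\lambda^N}(b)\prod_j\frac{u_j^{S_{N,j}}}{H(u_j)^{N_j}} ,
\end{equation}
where $R$ accounts for replacing each $a_n$ by $u_{\col(n)}$. By Lemma \ref{lem:gauss},
\begin{equation}
\label{eq:R}
R=\prod_{n=1}^N\frac{\exp\big((n-1)\eps(\sum_iy^n_i-\sum_iy^{n-1}_i)\big)}{\varphi_{\col(n)}((n-1)\eps)}=e^{o(1)+O(\eps\|y\|)} .
\end{equation}

By \eqref{eq:cauchy}, $s_\lambda(b)$ is the coefficient of $\prod_iw_i^{\lambda_i}$ in $\prod_{i<i'}(1-w_{i'}/w_i)\prod_iH(w_i)$. Let $j_i$ be the color of $\lambda^N_i$, and extract this coefficient by integrating over circles, with $w_i=u_{j_i}e^{\eps\xi_i}$:
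\begin{equation}
\label{eq:fourier}
I=\frac{\eps^N}{(2\pi\ii)^N}\int\prod_{i<i'}\Big(1-\frac{\tb_{j_i}}{\tb_{j_{i'}}}e^{\eps(\xi_{i'}-\xi_i)}\Big)\prod_{i=1}^N\varphi_{j_i}(\xi_i)e^{-y^N_i\xi_i}\,d\xi_i .
\end{equation}
Here $\xi_i$ runs over a vertical segment $|\Im\xi_i|\leq\pi/\eps$ with any fixed real part in $[-1,1]$. In the first product, the factors with $j_i\neq j_{i'}$ are bounded, and their product tends to \eqref{eq:count}. There are $D-N$ factors with $j_i=j_{i'}$. After division by $\eps$, each is at most $C|\xi_i-\xi_{i'}|$ in absolute value and tends to $\xi_i-\xi_{i'}$.

First take $\Re\xi_i=\sign y^N_i$. Lemma \ref{lem:gauss} gives $I\leq C\eps^De^{-\sum_i|y_i^N|}$. Together with \eqref{eq:norm}, \eqref{eq:factor} and \eqref{eq:R} this yields
\begin{equation}
\label{eq:bound}
\PP(\Lambda)\leq C\eps^De^{-c(\|y\|+|g|)} .
\end{equation}

Next take $\Re\xi_i=0$. Suppose that the gaps are fixed and non-negative, and that each $Y_j$ tends to a triangle $\bar Y_j$. The limits $\xi_i-\xi_{i'}$ form one Vandermonde determinant for each color, and \eqref{eq:psi} turns it into the determinant in $f_{\sigma_j}$. So by Lemma \ref{lem:gauss} and dominated convergence, $\eps^{-D}I$ tends to $\prod_e(1-\kappa_e)$ times the product of these $l$ determinants. Also $R\to1$.

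It remains to decide when an array with such coordinates is a pattern. Assume that no $\bar Y_j$ has equal entries in consecutive rows. Consider one of the required inequalities $\lambda^n_i\geq\lambda^{n-1}_i$ or $\lambda^{n-1}_i\geq\lambda^n_{i+1}$. The color on its left side is at most the color on its right side.
\begin{itemize}
\item If the colors differ, it holds for small $r$ because $\mu_1>\dots>\mu_l$. Likewise all entries are positive because $\mu_l>0$.
\item If both colors are $j=\col(n)$, its limit is an interlacing inequality for $\bar Y_j$. All interlacing inequalities for $\bar Y_j$ arise in this way.
\item If both colors are $j\neq\col(n)$, then either it reads $g_e\geq0$, or its limit compares two neighbors in a row of $\bar Y_j$. If $\bar Y_j$ interlaces, its rows decrease strictly, so the inequality holds for small $r$.
\end{itemize}
Hence, for small $r$, the array is a pattern exactly when every $\bar Y_j$ interlaces. This supplies the indicator in $f_{\sigma_j}$ and completes the proof of the local limit theorem.

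\begin{theorem}
\label{thm:local}
Fix $N$. Every integer array $\Lambda$ satisfies \eqref{eq:bound}. If the gaps $g_e\geq0$ are fixed, and each $Y_j$ tends to a triangle $\bar Y_j$ without equal entries in consecutive rows, then
\begin{equation}
\label{eq:local}
\eps^{-D}\,\PP(\Lambda)\longrightarrow\prod_{j=1}^lf_{\sigma_j}(\bar Y_j)\prod_e(1-\kappa_e)\kappa_e^{g_e}.
\end{equation}
\end{theorem}

\begin{remark}
It follows that $Y_1,\dots,Y_l$ and the gaps converge jointly in law to $l$ GUE-corners processes and a family of geometric random variables, all independent. In \cite[Section 4.1]{M} several GUE-corners processes are extracted from one turning point by selecting different slices. They differ by sums of gaps, so after rescaling they coincide in the limit.
\end{remark}

\section{The point processes at the turning points}

\subsection{The limiting correlation functions}
Fix $j$, positive integers $\hat t_1,\dots,\hat t_m$ and real numbers $\hat h_1,\dots,\hat h_m$, and put $n_s=N_{\hat t_s,j}$. Let $(d-\hat t_s,h_s)$, $1\leq s\leq m$, be distinct sites such that
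\begin{gather}
\label{eq:scaling}
\sqrt r\,\Big(h_s-\frac{\chi_j(rd)}r\Big)\to\hat h_s,\\
\label{eq:generic}
\hat h_s\neq\hat h_{s'}\quad\text{whenever }\hat t_s\neq\hat t_{s'}\text{ and }|n_s-n_{s'}|\leq1 .
\end{gather}
Take $N=\max_s\hat t_s$. The correlation function of these sites is a finite sum: we choose for each $s$ an entry of row $\hat t_s$, all of them distinct, and take the probability that the chosen entries occupy the sites. By \eqref{eq:site}, the $s$th entry must then equal $M_j+(\hat h_s+o(1))/\eps$.

If a chosen entry has a color other than $j$, this forces $\|y\|\geq c/\eps$. If two chosen entries have the same root, then $\hat t_s\neq\hat t_{s'}$ and $n_s=n_{s'}$, so \eqref{eq:generic} forces $|g|\geq c/\eps$. Summing \eqref{eq:bound} over the free entries and the gaps shows that terms of both kinds are $O(e^{-c/\eps})$.

By passing to roots, the remaining terms correspond to the choices of $m$ distinct coordinates of $Y_j$, the $s$th of them in row $n_s$. For given gaps, the event fixes these coordinates at values tending to $\hat h_s$. Its probability divided by $\eps^m$ is therefore a sum over the gaps of Riemann sums of $\eps^{-D}\PP(\Lambda)$, of mesh $\eps$, in the other $D-m$ free coordinates. The corresponding step functions are dominated by \eqref{eq:bound}. By \eqref{eq:generic} they converge almost everywhere to \eqref{eq:local}.

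In the limit the geometric weights sum to $1$, and the triangles of the other colors integrate to $1$ (the case $m=0$ of the lemma below). What is left is a correlation function of $f_{\sigma_j}$. It is given by a known identity \cite{JN,OR3}, which we prove in Section \ref{sec:gue}.

\begin{lemma}
\label{lem:gue}
Let $0\leq n_1,\dots,n_m\leq L$ and $h_1,\dots,h_m\in\mathbb R$. Choose $m$ distinct coordinates of a triangle with $L$ rows, the $s$th in row $n_s$. Set them equal to $h_1,\dots,h_m$ and integrate $f_\sigma$ over the others. The sum of these integrals over all choices is $\det[K_\sigma(n_s,h_s;n_{s'},h_{s'})]_{s,s'=1}^m$.
\end{lemma}

We have arrived at the main result.

\begin{theorem}
\label{thm:corr}
Let $r\to0^+$ with $d\bmod k$ fixed and $rd\to V$, and let $1\leq j\leq l$. For distinct sites satisfying \eqref{eq:scaling} and \eqref{eq:generic},
$$r^{-m/2}\rho\big((d-\hat t_1,h_1),\dots,(d-\hat t_m,h_m)\big)\longrightarrow
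\det\Big[K_{\sigma_j}\big(N_{\hat t_s,j},\hat h_s;N_{\hat t_{s'},j},\hat h_{s'}\big)\Big]_{s,s'=1}^m .$$
\end{theorem}

\begin{remark}
\label{rem:center}
The derivation in \cite{M} takes $rd=V$, and then \eqref{eq:scaling} is the scaling used there. One may center at $\chi_j/r$ whenever $rd-V=o(\sqrt r)$. Otherwise the correction in \eqref{eq:scaling} is needed, because $\chi_j'(V)\neq0$.
\end{remark}

\begin{remark}
\label{rem:ties}
Condition \eqref{eq:generic} removes a null set of heights, so it does not affect the limiting densities of \cite[Remark 4.8]{M}. It cannot be dropped from a pointwise statement. When $n_1=n_2+1$, the kernel \eqref{eq:kernel} jumps at $h_1=h_2$. When $n_1=n_2$, the limit can be infinite. Indeed, let $\col(1)=j\neq\col(2)$ and take two sites on the first two slices which correspond to the gap $0$. By Theorem \ref{thm:local} their correlation function has order $\sqrt r$ rather than $r$.
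\end{remark}

\subsection{The kernel of the GUE-corners process}
\label{sec:gue}
In \cite{JN,OR3} the kernel is reached through the asymptotics of a double integral. So as not to depend on such an analysis, we prove Lemma \ref{lem:gue} by linear algebra. The argument is of the familiar Eynard--Mehta type; compare \cite{BFPS,FN}.

\begin{proof}[Proof of Lemma \ref{lem:gue}]
If some $n_s=0$, both sides vanish, so assume $n_s\geq1$. Let $\nu_n$ be Lebesgue measure plus $\sum_{s:\,n_s=n}\theta_s\delta_{h_s}$. We need the coefficient of $\theta_1\cdots\theta_m$ in $Z=\int f_\sigma\prod_{n,i}d\nu_n(Y^n_i)$.

Restrict all variables to $(x,\infty)$, where $x<\min_sh_s$, and put $J_nF(y)=\int_{(y,\infty)}F\,d\nu_n$. Integrate $Y^L_i$ over $(Y^{L-1}_i,Y^{L-1}_{i-1}]$, with $Y^{L-1}_0=\infty$ and $Y^{L-1}_L=x$. After adding to each row of the determinant the rows above it, we get $\det[J_L\psi_{L-p}(Y^{L-1}_i)]$, whose last row is constant. Repeating this for $Y^{L-1},\dots,Y^1$ gives
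\begin{equation}
\label{eq:wronskian}
\det\big[J_n\cdots J_L\psi_{L-p}(x)\big]_{n,p=1}^L=\det\big[(-\partial_x)^{n-1}F_p(x)\big]_{n,p=1}^L,
\qquad F_p=J_1\cdots J_L\psi_{L-p},
\end{equation}
and $Z$ is the limit of this Wronskian as $x\to-\infty$. Splitting each $J_n$ into its continuous and atomic parts, we find
$$F_p(x)=\psi_{-p}(x)+\sum_s\frac{(h_s-x)^{n_s-1}}{(n_s-1)!}\big[\Theta(1-W\Theta)^{-1}B\big]_{sp}.$$
Here $\Theta=\operatorname{diag}(\theta_s)$, $B_{sp}=\psi_{n_s-p}(h_s)$, and
$$W_{ss'}=\frac{(h_{s'}-h_s)^{n_{s'}-n_s-1}}{(n_{s'}-n_s-1)!}\quad\text{if $n_{s'}>n_s$ and $h_{s'}>h_s$},$$
with $W_{ss'}=0$ otherwise. In particular $W\Theta$ is nilpotent.

As $x\to-\infty$, the function $\psi_{-p}(x)$ differs from the polynomial $E_p(x)=\int_{\mathbb R}\frac{(y-x)^{p-1}}{(p-1)!}\psi_0(y)\,dy$ by a term which decays faster than any power, as do its derivatives. So we may replace it by $E_p$. Since $-E_p'=E_{p-1}$ and $E_1=1$, the Wronskian \eqref{eq:wronskian} of $E_1,\dots,E_L$ is $1$. Define $\Phi_i$ by $\sum_i\Phi_i(h)z^i=e^{hz-\sigma^2z^2/2}$, with $\Phi_i=0$ for $i<0$. Multiplying by $\sum_{p\geq1}E_p(x)z^{p-1}=e^{\sigma^2z^2/2-xz}$ shows that
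$$\frac{(h_s-x)^{n_s-1}}{(n_s-1)!}=\sum_{p=1}^LE_p(x)A_{ps},\qquad A_{ps}=\Phi_{n_s-p}(h_s).$$
Consequently
$$Z=\det\big(1+A\Theta(1-W\Theta)^{-1}B\big)=\det\big(1+(BA-W)\Theta\big),$$
and the coefficient we need is $\det(BA-W)$.

Finally, write $\Phi_i$ as an integral over $|z|=1$, use \eqref{eq:psi}, and sum a geometric series in $z/w$:
$$(BA)_{s's}=\frac1{(2\pi\ii)^2}\int_{\Re w=2}\oint_{|z|=1}e^{\frac{\sigma^2}2(w^2-z^2)+h_sz-h_{s'}w}\,\frac{w^{n_{s'}}}{z^{n_s}}\,\frac{dz\,dw}{w-z}.$$
If $h_s>h_{s'}$, moving the line to $\Re w=-2$ subtracts exactly $W_{s's}$, by the residue at $w=z$. The substitution $(z,w)=(-\xi,-\omega)$ now gives
$$(BA-W)_{s's}=(-1)^{n_s-n_{s'}}K_\sigma(n_s,h_s;n_{s'},h_{s'}),$$
and the signs cancel in the determinant.
\end{proof}

\subsection{The frozen regions between the turning points}
By \eqref{eq:bound}, all horizontal lozenges at a bounded distance from the boundary gather at the heights $\chi_j$. We now show that this persists up to a macroscopic distance, so that these heights are separated by frozen regions. Fix $\delta>0$ with $2\delta<\mu_j-\mu_{j+1}$ for all $j<l$. Let $n\leq\eta/r$, where $\eta\leq\min(1,\delta/2)$ will be chosen small, and put $\ell^n_i=\lambda^n_i+n-i$.

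By \eqref{eq:law}, the law of $\lambda^n$ is $s_\lambda(a_1,\dots,a_n)s_\lambda(b)/\prod_{p\leq n}H(a_p)$. In \eqref{eq:cauchy} set $w=(a_1,\dots,za_p,\dots,a_n)$ with $|z|\leq1$, and sum over $p$. This multiplies the determinant by $\sum_iz^{\ell^n_i}$. (It is the Schur case of the first Macdonald operator, used in this way in \cite{BC}.) Thus
\begin{equation}
\label{eq:onepoint}
\EE\sum_{i=1}^nz^{\ell^n_i}=\sum_{p=1}^nQ_p(z)\,\EE z^{X_p},\qquad
Q_p(z)=\prod_{p'\neq p}\frac{za_p-a_{p'}}{a_p-a_{p'}},
\end{equation}
where $X_p$ is a random variable with generating function $H(za_p)/H(a_p)$.

For small $\eta$ we have $|\ln(a_p/a_{p'})|\geq r|p-p'|$, and hence $\frac{a_p+a_{p'}}{|a_p-a_{p'}|}\leq\frac3{r|p-p'|}$. So the absolute values of all the coefficients of $Q_1,\dots,Q_n$ add up to at most
$$\sum_{p=1}^n\frac{(3/r)^{n-1}}{(p-1)!\,(n-p)!}=\frac{(6/r)^{n-1}}{(n-1)!}\leq(6e/\eta)^{\eta/r}.$$
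By \eqref{eq:riemann} there is $\zeta>0$, depending on $\delta$ but not on $\eta$, such that $r\ln\EE e^{\pm\zeta X_p}\leq\pm\zeta\mu_{\col(p)}+\zeta\delta/4$ whenever $\eta\leq\zeta$. Markov's inequality gives
$$\PP\big(|rX_p-\mu_{\col(p)}|\geq\delta/2\big)\leq2e^{-\zeta\delta/(4r)}.$$
Choose $\eta$ so small that also $\eta\ln(6e/\eta)\leq\zeta\delta/8$.

Let $x$ be one of the $2l$ numbers $\mu_j\pm\delta$, and let $G_n=\#\{i:r\ell^n_i>x\}$. Sum the coefficients of the powers of $z$ above $x/r$ in \eqref{eq:onepoint}. Since $Q_p(1)=1$ and $\deg Q_p<\delta/(2r)$, the two bounds give
$$\EE G_n=\#\{p\leq n:\mu_{\col(p)}>x\}+O(e^{-\zeta\delta/(8r)}).$$
By interlacing, $G_n-G_{n-1}\in\{0,1\}$. Its mean is exponentially close to $\mathbf 1\{\mu_{\col(n)}>x\}$, so it equals this number outside an event of exponentially small probability. By a union bound, with probability tending to $1$ we have $G_n=\sum_{j:\,\mu_j>x}N_{n,j}$ for all $n\leq\eta/r$ and all $2l$ values of $x$. By \eqref{eq:site}, every lozenge of color $j$ on these slices then has scaled height within $2\delta$ of $\chi_j$.

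This determines the rest of the tiling there. Going down the strip between $\lambda^n$ and $\lambda^{n-1}$, the non-horizontal lozenges change type exactly when a horizontal lozenge of either slice is passed. Below the colors $1,\dots,j$ and above the others, the number of lozenges passed is odd if and only if $\col(n)\leq j$. We have proved the following.

\begin{theorem}
\label{thm:frozen}
For every small $\delta>0$ there is $\eta>0$ such that, with probability tending to $1$, the following holds for all $n\leq\eta/r$. The slice $\lambda^n$ has exactly $N_{n,j}$ horizontal lozenges at scaled height within $2\delta$ of $\chi_j$, for each $j$, and has no others. Below the $j$ highest of these $l$ intervals and above the rest, the strip between $\lambda^n$ and $\lambda^{n-1}$ consists of lozenges of a single type. It is the type found at the top of the strip if $\col(n)>j$, and the other non-horizontal type if $\col(n)\leq j$.

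Thus the vertical boundary is lined by $l+1$ different frozen regions. They are separated at the $l$ turning points $(V,\chi_1),\dots,(V,\chi_l)$, listed from the top, and every neighborhood of a turning point contains at least $cr^{-2}$ horizontal lozenges with probability tending to $1$.
\end{theorem}

\end{document}
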